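# Filter-free single-mode narrowband photon pairs beyond the limit of the cluster effect

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum memories and two-photon interference call for narrowband photon pairs that occupy one longitudinal mode and one temporal mode. Monolithic doubly resonant sources approach this goal through the cluster effect, but they still rely on filters. Here we determine how far the cluster effect can go, and we give a design that goes further. For co-propagating phase matching we prove that the infidelity to a separable single-longitudinal-mode pair cannot fall faster than $\mathcal F^{-4/3}$ with the finesse $\mathcal F$, whatever the pump pulse and the poling pattern. For suitably commensurate free spectral ranges, a nearly Gaussian pulse attains the prefactor to within 0.1%. We then consider a resonator with equal free spectral ranges, counter-propagating phase matching and a nonlinearity that rises linearly between the mirrors. Its infidelity is $O(\mathcal F^{-8/5})$. For signal and idler finesses of 100 and 80, corresponding to linewidths near 60 MHz, we prove an infidelity below 0.17% and a purity above 99.6% without any filter. At the same finesses, no pump or poling brings the co-propagating lithium niobate resonator of Luo *et al* below an infidelity of 3.5%. All results are analytical and hold in the standard low-gain model.

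## 1. Introduction

Quantum repeaters need photons that are narrow enough for an atomic memory and pure enough to interfere with photons from other sources [1]. Parametric down-conversion (PDC) in a cavity provides the narrow linewidth [2], but it generally populates many longitudinal modes. A filter can remove the unwanted modes, at the price of loss.

An established way to reduce the number of modes is the cluster effect [3,4]. If signal and idler have different free spectral ranges (FSRs), only a few mode pairs are simultaneously resonant. Luo *et al* [5] used it in a coated lithium niobate waveguide and obtained 60 MHz photons. They measured an effective mode number of 1.2 within one filtered cluster, and of about 4 without the filter. They named pulsed pure-state operation and filter-free operation as open goals.

Double-pass pumping suppresses the side clusters [6], and short pump pulses remove the correlations within one mode pair [7,8]. Short pulses, however, also excite the neighbouring modes. Barcons Planas *et al* [9] recently measured a purity of 96.2% with a monolithic cavity and etalons. They calculated that their unfiltered purity cannot exceed 79.4%. Table 1 summarizes these results. Whispering-gallery resonators have reached single-mode operation under continuous pumping [10], and microrings can be designed to give nearly separable photons in a selected pair of resonances [11].

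A second line of work uses counter-propagating photons. Without a cavity they can be nearly separable [12,13], but their bandwidth is set by the crystal length. Chuu and Harris [14] proposed a doubly resonant backward-wave source, whose narrow phase matching selects one longitudinal mode under continuous pumping. Theirs is the closest precursor of our design.

| | Luo *et al* [5] | Brecht *et al* [8] | Barcons Planas *et al* [9] | This work |
|---|---|---|---|---|
| status | measured | calculated | measured and calculated | proved in the model |
| finesse | 100, 80 | 100, 80 | 128 | 100, 80 |
| linewidth (MHz) | 60 | 66 | 168 | about 60 |
| pump | quasi-cw | pulsed | pulsed | pulsed |
| with filter | 1.2 modes | purity 0.95 | purity 0.962 (0.994 calculated) | no filter needed |
| without filter | about 4 modes | – | purity up to 0.794 (calculated) | purity above 0.996 |

*Table 1. Monolithic Fabry–Pérot pair sources. The papers use different figures of merit.*

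To our knowledge, the best pulsed performance allowed by the cluster effect has not been determined, and no design has been shown to have a better scaling with finesse. In this paper we obtain both. Section 2 presents the model, the limit and the principle that overcomes it. Section 3 describes a possible resonator, and Sec. 4 gives numbers and tolerances. The appendices contain the proofs.

## 2. Principle and theory

### 2.1 Resonant PDC in the time domain

We use first-order perturbation theory with one transverse mode per field. Group-velocity dispersion and the frequency dependence of the mirrors are neglected across the phase-matching band. For $j=s,i$, let $T_j=1/\mathrm{FSR}_j$ be the round-trip time and $\rho_j=e^{-\gamma_jT_j}$ the round-trip amplitude factor. The finesse is

$$\mathcal F_j=\frac{\pi}{2\sinh(\gamma_jT_j/2)}\approx\frac{\pi}{\gamma_jT_j},$$

and we write $\Gamma=\gamma_s+\gamma_i$. Frequencies are measured from the chosen pair of resonances.

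The joint spectral amplitude is the non-resonant one multiplied by two Fabry–Pérot responses [5,7]. Expanding these in round trips gives the amplitude for the signal to leave at time $s$ and the idler at time $t$:

$$\psi(s,t)=\sum_{m,n\ge0}\rho_s^m\rho_i^n\,S(s-mT_s,\;t-nT_i). \tag{1}$$

Here $S$ is the amplitude for the first arrival of both photons at the output mirror. A single pump envelope $p$ gives

$$S(s,t)=p(t+\kappa d)\,w(d),\qquad d=s-t. \tag{2}$$

The delay $d$ labels the point of creation, $w$ is the local nonlinearity, and $\kappa$ describes the pump walk-off. The width $W$ of the interval that supports $w$ will be decisive.

### 2.2 Single-mode infidelity

We call a wave packet *in-band* if its spectrum lies in $|\omega|\le\pi/T_j$, that is, within half an FSR of the chosen resonance. We define

$$\varepsilon=1-\max_{u,v}\frac{|\langle u\otimes v,\psi\rangle|^2}{\|\psi\|^2}, \tag{3}$$

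where $u$ and $v$ are normalized and in-band.

Both photons lie in the chosen longitudinal modes with probability at least $1-\varepsilon$. The largest Schmidt weight is also at least $1-\varepsilon$, so the unfiltered purity is at least $(1-\varepsilon)^2$.

Spectral filters cannot evade a lower bound on $\varepsilon$. The adjoint of a passive filter maps $u$ to an in-band function of norm at most one. Hence the pair transmission times the fidelity after filtering is at most $1-\varepsilon$.

### 2.3 The limit of the cluster effect

Co-propagating photons cover the same distance, at most one round trip, before they first reach the output mirror. In a monolithic resonator we therefore have $W\le|T_s-T_i|$, for any poling and any number of pump passes.

**Result 1.** *Let $S$ be any nonzero square-integrable function, not necessarily of the form (2), supported where $d$ lies in an interval of length $W<\min(T_s,T_i)$. Put*

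$$D=\frac{T_sT_i}{W},\qquad K=\frac16\sum_{j=s,i}\gamma_j\,(D^2-T_j^2).$$

*At every finesse,*

$$\varepsilon\ge1-\frac{T_j}{D}\,\frac{\tanh(\gamma_jD/2)}{\tanh(\gamma_jT_j/2)},\qquad j=s,i. \tag{4}$$

*As $\gamma_s,\gamma_i\to0$, with their ratio and the geometry fixed,*

$$\varepsilon\ge\big(0.5991-o(1)\big)\,(\gamma_s\gamma_iK^2)^{1/3} \tag{5}$$

*uniformly in $S$.*

The proof is given in Appendices A and B. For $W=|T_s-T_i|$ we have $D=1/|\mathrm{FSR}_s-\mathrm{FSR}_i|$. With equal finesses and $N=D/T_i\gg1$, the right side of (5) is about $1.33\,(N/\mathcal F)^{4/3}$.

The exponent has a simple origin. A pulse of duration $\sigma$ correlates the two emission times, which costs $\gamma^2\sigma^2$. The cavity also needs the time $D$ to resolve neighbouring mode pairs. Photons that leak out during the pulse therefore carry side modes, which costs $\gamma D^2/\sigma$. The best compromise is of order $(\gamma D)^{4/3}$.

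To attain the limit, let $\Phi$ be the standard normal distribution function and consider the pulses

$$p_\Delta(\theta)=e^{-\Gamma\theta}\,[G(\theta)-G(\theta-\Delta)],\qquad G(\theta)=\Phi(\theta/\sigma). \tag{6}$$

Such a pulse is a Gaussian smoothed over a time $\Delta$. Let it enter through the output mirror and be reflected in phase at the rear mirror. With uniform poling and $\delta=T_s-T_i>0$, the window $w$ is then constant on $[0,\delta)$. The walk-off is $\kappa=(T_p-T_i)/\delta$, where $T_p$ is the pump round-trip time.

**Result 2.** *Let $T_s=N\delta$ and $T_i=(N-1)\delta$ with an integer $N\ge3$, and put $W=\delta$ and*

$$K'=K+\frac16\sum_j\gamma_j(T_p-T_j)^2 .$$

*The pump $p_D$ with $\sigma=0.706\,(K'/\gamma_s\gamma_i)^{1/3}$ gives*

$$\varepsilon\le\big(0.5996+o(1)\big)\,(\gamma_s\gamma_iK'^2)^{1/3}. \tag{7}$$

The proof is in Appendix C. For $N=17$ and $|T_p-T_j|\le0.2\,T_j$ we have $K'/K<1.0002$, so (5) and (7) agree to within 0.1%. At high finesse, further pulse shaping or domain engineering can gain essentially nothing.

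### 2.4 Counter-propagation with a ramped nonlinearity

Result 1 shows what has to change: the window must cover at least a round trip. We therefore let the signal travel with the pump and the idler against it. We also give up clustering and choose $T_s=T_i=T$.

The pump again enters through the output mirror at $z=0$ and returns from $z=L$. Suppose that a pump photon enters at time $t_0$ and decays after a fraction $f$ of its round trip. On either pass, the two photons first reach the output mirror at

$$s=t_0+fT_p+(1-f)T,\qquad t=t_0+fT_p+fT.$$

Thus $d=(1-2f)T$ covers $[-T,T]$, and $|d|/T=1-z/L$. If the effective nonlinearity is proportional to $z/L$ and the two passes are in phase, then (2) holds with

$$w(d)=\Big(1-\frac{|d|}{T}\Big)_+,\qquad \kappa=\kappa_i:=\frac{T_p+T}{2T}. \tag{8}$$

We write $\kappa_s=\kappa_i-1$.

For a given output delay $d$, let $q$ be the fractional part of $d/T$. Only two creation delays contribute to (1), namely $\xi=qT$ with weight $1-q$ and $\xi=(q-1)T$ with weight $q$. Denoting this weighted sum by brackets, we have

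$$\langle1\rangle=1,\qquad\langle\xi\rangle=0,\qquad\langle\xi^2\rangle=q(1-q)T^2. \tag{9}$$

Any dependence on $q$ is a beat with other longitudinal modes. The first identity removes this beat after the pulse, and the second removes its leading part during the pulse. These identities are the linear-interpolation property of the triangular spline [15], and they fix $w$ uniquely on $[-T,T]$. Uniform poling satisfies only the first.

Now take the pump $p_T$ and put $P(\theta)=e^{-\Gamma\theta}G(\theta)$. Since $p_T(\theta)=P(\theta)-e^{-\Gamma T}P(\theta-T)$, the sum over common round trips telescopes. For $d>0$, both values of $\xi$ have $m-n=(d-\xi)/T\ge0$, and for $d<0$ both have $m-n\le0$. We obtain exactly

$$\psi(s,t)=\begin{cases}e^{-\gamma_sd}\,\big\langle e^{\gamma_s\xi}P(t+\kappa_i\xi)\big\rangle,&d>0,\\[2pt] e^{\gamma_id}\,\big\langle e^{-\gamma_i\xi}P(s+\kappa_s\xi)\big\rangle,&d<0.\end{cases} \tag{10}$$

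By (9), this differs from the output of an ideal one-mode cavity only at second order in $\xi$. Appendix D turns this observation into an explicit bound.

**Result 3.** *For the window (8) and the pump $p_T$ with $T\le\sigma\le1/(2\Gamma)$,*

$$\sqrt\varepsilon\le e^{2\Gamma\sigma}\left[0.634\,\sigma\sqrt{\gamma_s\gamma_i}+T^2\sqrt{\frac{\gamma_s\kappa_s^4+\gamma_i\kappa_i^4+2\sigma^2\Gamma^3}{425\,\sigma^3}}+\frac{\sqrt{2\Gamma T}}{\pi}\,e^{-\pi^2\sigma^2/2T^2}\right]. \tag{11}$$

*In particular, $\sigma=T(\Gamma T)^{-1/5}$ gives $\varepsilon=O\big((\Gamma T)^{8/5}\big)$.*

Compared with (5), the exponent is larger and the factor $N^{4/3}$ is absent.

## 3. Waveguide resonator design

The device is again a poled waveguide with two coated end faces. Signal and idler need equal group indices. In MgO-doped lithium niobate, ordinary light near 1566 nm and extraordinary light near 783 nm meet this condition [16]. Both can be generated from an ordinary pump near 522 nm.

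For $L=12.3$ mm, approximate bulk indices give $T\approx0.19$ ns and $T_p/T\approx1.15$. Finesses of 100 and 80 then correspond to linewidths of about 54 and 67 MHz. Waveguide dispersion will shift these values.

With the telecom photon travelling backwards, the first-order poling period is about 0.32 µm. Sub-micron poling and counter-propagating PDC have been demonstrated in thin-film lithium niobate [17]. A fifth-order grating would have a period of about 1.6 µm, close to the 1.7 µm realized in Ti-indiffused waveguides [13], and would lower the pair rate by a factor of 25. The ramp can be written by varying the duty cycle, a known method of domain engineering [18].

## 4. Results and discussion

### 4.1 Performance at a finesse of about 100

We take the finesses of Ref. [5], so that $\gamma_sT\le\pi/100$ and $\gamma_iT\le\pi/80$, and assume $T\le T_p\le1.2\,T$. For $\sigma=T$, a pulse of about 0.3 ns, Eq. (11) gives

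$$\sqrt\varepsilon\le1.152\,(0.02227+0.01171+0.00087)<0.0402 .$$

Hence $\varepsilon<1.7\times10^{-3}$, and the unfiltered purity exceeds 0.996. At the finesse 128 of Ref. [9], the same formula gives $\varepsilon<8\times10^{-4}$.

The co-propagating resonator of Ref. [5] has $D/T_i\ge17$. For its idler, Eq. (4) gives $\varepsilon\ge0.035$ for every pump and every poling pattern. The ramped design is therefore provably more than 20 times better in infidelity at the same finesse.

The leading term of (5) suggests that the true gap is larger. It equals about 0.14 for this resonator, although it is not a bound at finite finesse. By the same estimate, the cluster effect would need $\mathcal F\approx2500$ to reach $\varepsilon=1.7\times10^{-3}$. The waveguide losses reported in Ref. [5] allow only $\mathcal F\approx500$ to $700$, even with perfect mirrors.

### 4.2 Comparison with a published calculation

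The cavity modelled in Ref. [9] has linewidths of 150 and 158 MHz and FSRs of 19.3 and 20.2 GHz. Our leading-order formulas give $\varepsilon\approx0.13$, corresponding to a purity near 0.76. The optimal Gaussian has an intensity FWHM of $2\sqrt{\ln2}\,\sigma\approx1.1$ ns. The numerical optimization in Ref. [9] found a purity of 0.794 at 1.1 ns. This is only a plausibility check, because $\gamma D\approx0.5$ is not small.

### 4.3 Tolerances and brightness

In the ramped design $S\ge0$, and all coefficients in (1) are positive. Suppose that imperfections multiply $S$ by a complex function that differs from 1 by at most $\eta$, after removal of a constant factor. Then $\psi$ changes pointwise by at most $\eta\psi$, and $\sqrt\varepsilon$ grows by at most $\eta$.

This covers attenuation within a round trip, errors in the ramp, residual phase mismatch and a phase error between the two passes. For $\eta=0.02$, the example of Sec. 4.1 still has $\varepsilon<3.7\times10^{-3}$. The phase between the passes is difficult to set in fabrication [9] and would probably need a tuning element.

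The ramp halves the nonlinear overlap and the second pass doubles it. At equal poling order, the overlap thus equals that of a uniform single pass. As usual for short pulses, the pair yield per pump energy is lower than for resonant continuous pumping, by a factor of order $\Gamma\sigma$. The escape efficiency is set by mirrors and losses as in Ref. [5]. We claim no gain in brightness or escape efficiency.

### 4.4 Scope

The infidelity refers to single pairs that leave through the output mirror. Result 1 does not cover time gating, switched couplers or additional resonances inside the cavity. Result 2 assumes an integer $N$, and Result 3 assumes equal FSRs. We have not shown that the exponent $8/5$ is optimal for counter-propagating sources.

## 5. Conclusion

We have found the limit of pulsed single-mode pair generation by the cluster effect. The infidelity scales at best as $(N/\mathcal F)^{4/3}$, and a nearly Gaussian double-pass pulse essentially attains this limit. A counter-propagating resonator with equal FSRs and a linear ramp of the nonlinearity surpasses it. Within the model, it emits 60 MHz photons with a purity above 99.6% in one longitudinal mode, without filters and at a finesse that waveguides have already reached. The main experimental task is to combine short poling periods with low propagation loss.

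## Appendix A. Lower bound on the infidelity

### A.1 Ring-down relations and proof of (4)

Shift the idler time so that $S$ is supported in $s-t\in I=[-W/2,W/2]$. Subtracting a copy of (1) delayed by one round trip removes one of the two sums. Hence, almost everywhere,

$$\psi(s,t)=\rho_s\psi(s-T_s,t)\quad\text{unless } s-t\in I-T_i\mathbb N_0, \tag{A1}$$

$$\psi(s,t)=\rho_i\psi(s,t-T_i)\quad\text{unless } s-t\in I+T_s\mathbb N_0. \tag{A2}$$

For in-band $v$, the sampling theorem gives

$$\sum_{l\in\mathbb Z}|v(t+lT_i)|^2=\|v\|^2/T_i\quad\text{for all }t, \tag{A3}$$

and likewise for $u$. A $T_i$-periodic set therefore carries a fraction of $\|v\|^2$ equal to its density.

For $\xi\in I$, let $n(\xi)$ be the least $n\ge1$ with $\xi+nT_s\in I+T_i\mathbb Z$. It is finite almost everywhere by recurrence. If $s-t\equiv\xi\pmod{T_i}$, we call the points $(s+kT_s,t)$ with $0\le k<n(\xi)$ a *chain*.

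Chains are disjoint, and by (A1) $\psi$ is proportional to $\rho_s^k$ along each. Outside all chains, (A1) can be iterated indefinitely, so square integrability forces $\psi=0$. As in Kac's return-time lemma [19], the chains fill the fraction

$$\vartheta=\frac1{T_i}\int_In(\xi)\,d\xi\le1$$

of each period in $s-t$.

Project $u\otimes v$ onto the functions with this chain structure. Using (A3) and then the triangle inequality, we find

$$1-\varepsilon\le\int_I\frac{d\xi}{T_i}\,\frac{\big\|\sum_{k<n}\rho_s^ku(\cdot+kT_s)\big\|^2}{\sum_{k<n}\rho_s^{2k}}\le\int_I\frac{d\xi}{T_i}\,\frac{\tanh(n\gamma_sT_s/2)}{\tanh(\gamma_sT_s/2)} .$$

The mean of $n$ over $I$ is at most $T_i/W$, and $\tanh$ is increasing and concave on $[0,\infty)$. This proves (4) for $j=s$, and the case $j=i$ is symmetric. The same inequality gives $1-\varepsilon\le\vartheta$.

### A.2 Proof of (5)

Write $\gamma_j=\mu g_j$, $K=\mu K_0$ and $\tau=\mu^{-1/3}$. Consider any sequence of sources with $\mu\to0$ and $\varepsilon/\mu^{4/3}\to\ell<\infty$. Since $\vartheta$ depends only on the geometry, $\vartheta=1$. Choose optimal $u,v$ and scale $\psi$ so that $\chi=\psi-u\otimes v$ has $\|\chi\|^2=\varepsilon$. We pass to subsequences when needed.

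**Step 1: slow variation.** For $s-t\notin I+T_i\mathbb Z$, Eq. (A1) gives

$$[u(s)-\rho_su(s-T_s)]\,v(t)=-\chi(s,t)+\rho_s\chi(s-T_s,t).$$

By (A3),

$$(1-W/T_i)\,\|u-\rho_su(\cdot-T_s)\|^2\le4\varepsilon .$$

In band, $|1-\rho_se^{-i\omega T_s}|^2$ is at least a constant times $\gamma_s^2+\omega^2$. Therefore

$$\|u'\|\le\|u'+\gamma_su\|=O(\mu^{2/3}), \tag{A4}$$

and likewise for $v$.

**Step 2: ring-down amplitudes.** Define

$$\tilde v(t)=(1-\rho_i^2)\sum_{l\ge0}\rho_i^l\,v(t+lT_i),$$

and define $\tilde u$ in the same way. Cauchy–Schwarz and (A3) give $|\tilde v|\le\sqrt{2\gamma_i}$ and $|\tilde v'|\le\sqrt{2\gamma_i}\,\|v'\|$. Thus $\tilde v/\sqrt{2\gamma_i}$ varies by only $O(\mu^{1/3})$ over times of order $\tau$, and so does $\tilde u/\sqrt{2\gamma_s}$.

If $s-t<T_i-W/2$, then (A2) gives $\psi(s,t+lT_i)=\rho_i^l\psi(s,t)$ for all $l\ge0$. Summing as in the definition of $\tilde v$, and arguing symmetrically for $u$, we get

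$$\begin{aligned}\psi&=u(s)\tilde v(t)+\chi_1&&\text{for } s-t<T_i-W/2,\\ \psi&=\tilde u(s)v(t)+\chi_2&&\text{for } s-t>W/2-T_s.\end{aligned} \tag{A5}$$

Here $|\chi_1(s,t)|^2\le2\gamma_iT_i\sum_{l\ge0}|\chi(s,t+lT_i)|^2$. On a region whose sections at fixed $s$ are intervals of length at most $\lambda$, it follows that

$$\iint|\chi_1|^2\le2\gamma_i(T_i+\lambda)\,\varepsilon . \tag{A6}$$

The symmetric bound holds for $\chi_2$.

Let $m_u(r)=\int_{-\infty}^r|u|^2$, and define $m_v$ likewise. For $s<r$, the function $\psi(s,\cdot)$ on $(r,\infty)$ is multiplied by $\rho_i$ at each step $T_i$. The projection of $v$ onto such functions has squared norm $(1-\rho_i^2)^{-1}\int_r^{r+T_i}|\tilde v|^2$. Hence

$$\varepsilon\ge m_u(r)\Big[1-m_v(r)-(1-\rho_i^2)^{-1}\int_r^{r+T_i}|\tilde v|^2\Big],$$

which implies

$$\frac{|\tilde v(r)|^2}{2\gamma_i}\ge1-m_v(r)-\frac{\varepsilon}{m_u(r)}-o(1). \tag{A7}$$

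The same holds with signal and idler exchanged.

**Step 3: a common limiting profile.** Choose the common origin of time so that $m_u(0)+m_v(0)=\mu^{2/3}$. The rescaled functions $u(\tau x)/\sqrt{2\gamma_s}$ and $v(\tau x)/\sqrt{2\gamma_i}$ are bounded in $L^2(-\infty,0)$. By (A4), their derivatives are bounded in $L^2(\mathbb R)$.

They therefore converge locally uniformly to limits $U,V\in L^2(-\infty,0)$, and their derivatives converge weakly. The rescaled $\tilde u$ and $\tilde v$ converge locally uniformly to constants $a_s$ and $a_i$ of modulus at most one. For fixed $M$, both $m_u(M\tau)$ and $m_v(M\tau)$ are $O(\mu^{2/3})$.

By symmetry we may assume $m_u(0)\ge\mu^{2/3}/2$. Then (A7) at $r=0$ gives $|a_i|=1$. On $s<0<t<M\tau$, Eqs. (A5) and (A6) give

$$m_u(0)\int_0^{M\tau}|\tilde v-v|^2\le(1+o(1))\,\varepsilon .$$

So $\int_0^M|a_i-V|^2$ is bounded independently of $M$, and $a_i-V\in L^2(0,\infty)$. For large $M$, the mass $m_v(M\tau)$ is then at least a positive constant times $\mu^{2/3}$. The exchanged form of (A7) at $r=M\tau$ gives $|a_s|=1$. We choose the phases of $u$ and $v$ so that $a_s=a_i=1$.

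Because $W<\min(T_s,T_i)$, both lines of (A5) hold for $s-t\in I$. On this strip, (A6) gives

$$\iint|u(s)\tilde v(t)-\tilde u(s)v(t)|^2=O(\mu^{7/3}).$$

The part with $|s|<M\tau$ equals $4g_sg_iW\mu^{5/3}\big[\int_{-M}^M|U-V|^2+o(1)\big]$. Therefore $U=V$, and we now call this function $G$. It satisfies

$$G\in L^2(-\infty,0),\qquad1-G\in L^2(0,\infty),\qquad G'\in L^2(\mathbb R). \tag{A8}$$

**Step 4: both times near the onset.** On the square $|s|,|t|<M\tau$, the terms $\chi_1$ and $\chi_2$ have squared norm $o(\varepsilon)$ by (A6). Up to these terms, $\chi=u(\tilde v-v)$ for $s<t$ and $\chi=(\tilde u-u)v$ for $s>t$. The contribution of the square to $\varepsilon/\mu^{4/3}$ thus tends to

$$8g_sg_i\iint_{-M<x<y<M}|G(x)|^2\,|1-G(y)|^2\,dx\,dy. \tag{A9}$$

**Step 5: one time near the onset.** Consider the region $|s|<M\tau$, $t>M\tau$. For a chain of length $n\ge2$, put

$$c_k=\rho_s^{-k}\Big(k-\frac{n-1}{2}\Big),\qquad\nu_n=\frac{n(n^2-1)}{12}.$$

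Then $\sum_kc_k\rho_s^k=0$ and $\sum_kc_k^2\to\nu_n$. The combination with coefficients $c_k$ annihilates $\psi$, so Cauchy–Schwarz gives

$$\sum_k|\chi(s+kT_s,t)|^2\ge|v(t)|^2\,\frac{\big|\sum_kc_ku(s+kT_s)\big|^2}{\sum_kc_k^2}.$$

Moreover,

$$\sum_kc_ku(s+kT_s)=\sum_k\Big(k-\frac{n-1}2\Big)\int_0^{kT_s}e^{\gamma_sr}\,(u'+\gamma_su)(s+r)\,dr .$$

This is an average of $u'+\gamma_su$ over a fixed time interval, with total weight tending to $T_s\nu_n$. After setting $s=\tau x$ and multiplying by $\tau/\sqrt{2\gamma_s}$, it converges weakly to $T_s\nu_nG'(x)$.

Let $B_n=\{\xi\in I:n(\xi)=n\}$. By (A3) and $m_v(M\tau)\to0$, the integral of $|v|^2$ over $t>M\tau$ with $s-t\in B_n+T_i\mathbb Z$ tends to $|B_n|/T_i$, uniformly in $s$. We sum over chains that start at $|s|<(M-1)\tau$, first for finitely many $n$ and then for all. By weak lower semicontinuity, the contribution of the region to $\ell$ is at least

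$$2g_sT_s^2\sum_n\frac{|B_n|\,\nu_n}{T_i}\int_{|x|<M-1}|G'|^2\;\ge\;\frac{g_s(D^2-T_s^2)}{6}\int_{|x|<M-1}|G'|^2. \tag{A10}$$

The last step is Jensen's inequality, with $\sum_n|B_n|=W$ and $\sum_nn|B_n|=T_i$. The region $|t|<M\tau$, $s>M\tau$ gives the symmetric term.

**Step 6: adding the contributions.** The three regions are disjoint. Define

$$E[G]=\iint_{x<y}|G(x)|^2|1-G(y)|^2\,dx\,dy,\qquad H[G]=\int|G'|^2 .$$

Letting $M\to\infty$ and applying the inequality of arithmetic and geometric means, we obtain

$$\ell\ge8g_sg_iE[G]+K_0H[G]\ge3\,\big(2\,g_sg_iK_0^2\,E[G]\,H[G]^2\big)^{1/3}.$$

Appendix B shows that $EH^2>0.003983$. Since $3\,(0.007966)^{1/3}>0.5991$, this proves (5).

## Appendix B. The constant

### B.1 Lower bound

Let $G$ satisfy (A8). Replacing $G$ by its real part, clipped to $[0,1]$, increases neither $E$ nor $H$. For $a,b\in[0,1]$,

$$a^2(1-b)^2\ge\min(a,b)^2\,[1-\max(a,b)]^2=(1-a)^2(1-b)^2\int_0^{\min(a,b)}\frac{2r\,dr}{(1-r)^3}.$$

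With $R(r)=\int_{G(x)>r}[1-G(x)]^2dx$, it follows that

$$2E\ge\int_0^1R(r)^2\,\frac{2r\,dr}{(1-r)^3}.$$

Put $Y(a)=[a(1-a)]^{7/4}$. Then $Y(a)=(1-a)^2\int_0^ah(r)\,dr$ with $h(r)=\tfrac14r^{3/4}(1-r)^{-5/4}(7-6r)$. By Cauchy–Schwarz,

$$\Big(\int Y(G)\,dx\Big)^2=\Big(\int_0^1Rh\,dr\Big)^2\le2E\cdot\frac1{32}\int_0^1\sqrt{r(1-r)}\,(7-6r)^2dr=\frac{73\pi}{512}\,E .$$

Since $G$ runs from 0 to 1, the beta function obeys

$$\mathrm B\big(\tfrac{15}8,\tfrac{15}8\big)=\int_0^1\sqrt Y\,da\le\int\sqrt{Y(G)}\,|G'|\,dx\le\Big(H\int Y(G)\,dx\Big)^{1/2}.$$

With $\mathrm B(\tfrac{15}8,\tfrac{15}8)=0.20553\ldots$ we conclude that

$$EH^2\ge\frac{512}{73\pi}\,\mathrm B\big(\tfrac{15}8,\tfrac{15}8\big)^4>0.003983 .$$

### B.2 The Gaussian profile

Let $\varphi=\Phi'$. We have $H_0:=H[\Phi]=1/(2\sqrt\pi)$ and

$$\int_{-\infty}^y\Phi^2=y\Phi(y)^2+2\varphi(y)\Phi(y)-\Phi(\sqrt2y)/\sqrt\pi .$$

Multiply by $[1-\Phi(y)]^2$ and integrate. The first term is odd, and the second gives $1/6$. For the third, two integrations by parts give

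$$\int\Phi(\sqrt2y)\,[1-\Phi(y)]^2dy=\frac{\sqrt3-1}{2\sqrt\pi}.$$

Hence

$$E_0:=E[\Phi]=\frac16-\frac{\sqrt3-1}{2\pi}=0.050157\ldots,\qquad3\,(2E_0H_0^2)^{1/3}<0.5996 .$$

## Appendix C. Attaining the limit

Here and in Appendix D, $G(\theta)=\Phi(\theta/\sigma)$. We use that $\sqrt\varepsilon$ is the sine of the smallest angle between $\psi$ and an in-band product. The sine of the angle between two rays obeys the triangle inequality. It is at most the distance between any representatives divided by the norm of either one.

In the setting of Result 2, the nonzero terms of (1) have $d-mT_s+nT_i=\xi$, where $\xi=d\bmod\delta$. The solutions differ by steps $(m,n)\to(m+N-1,\,n+N)$. Each step makes the creation time earlier by $D=N(N-1)\delta$.

The smallest non-negative values that $m$ and $n$ can take separately are

$$m_0=\lfloor d/\delta\rfloor\bmod(N-1),\qquad n_0=\lfloor d/\delta\rfloor\bmod N .$$

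For the pump $p_D$ the sum telescopes, and only the latest allowed creation time remains:

$$\psi=e^{-\gamma_ss-\gamma_it}\,e^{-(\Gamma\kappa-\gamma_s)\xi}\,\min\{G(s-J_s),\,G(t-J_i)\},$$

$$J_s=m_0T_s-(\kappa-1)\xi,\qquad J_i=n_0T_i-\kappa\xi .$$

The delays $J_j$ are bounded periodic functions of $d$. Over a period, $m_0$ (or $n_0$) and $\xi$ are independent and uniformly distributed. Therefore

$$\operatorname{Var}J_j=\frac{D^2-T_j^2+(T_p-T_j)^2}{12}.$$

Take $\gamma_j=\mu g_j$ and $\sigma\propto\mu^{-1/3}$. Then $\|\psi\|^2=(1+o(1))/(4\gamma_s\gamma_i)$. The factor $e^{-(\Gamma\kappa-\gamma_s)\xi}=1+O(\mu)$ is negligible compared with $\mu^{2/3}$.

We compare $\psi$ with the product of $u=e^{-\gamma_ss}G(s-\bar J_s)$ and $v=e^{-\gamma_it}G(t-\bar J_i)$, where bars denote period averages. These functions have Gaussian spectral tails, so their out-of-band parts are smaller than any power of $\mu$. Put $M=\ln(1/\mu)$. The relative squared error has three non-negligible parts.

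- For $|s|,|t|<M\sigma$, the exponential factor tends to one uniformly. The remaining difference is $G(\min(s,t))[1-G(\max(s,t))]+O(1/\sigma)$. It contributes $(1+o(1))\,8\gamma_s\gamma_iE_0\sigma^2$.
- For $|s|<M\sigma<t$, the difference without the exponential factor is $-(J_s-\bar J_s)G'(s)+O(\sigma^{-2})$. The integral over $t$ averages over many periods of $J_s$. This contributes $(1+o(1))\,2\gamma_sH_0\operatorname{Var}J_s/\sigma$.
- The region $|t|<M\sigma<s$ contributes the symmetric term.

Elsewhere the error is a Gaussian tail, smaller than any power of $\mu$. Thus

$$\varepsilon\le(1+o(1))\,\big(8\gamma_s\gamma_iE_0\sigma^2+K'H_0/\sigma\big).$$

The minimum lies at $\sigma^3=K'H_0/(16\gamma_s\gamma_iE_0)$. Appendix B.2 then gives (7).

## Appendix D. The ramped resonator at finite finesse

Put $\beta=\Gamma\sigma$. Setting $\xi=0$ in (10) gives the one-mode state

$$\psi_c=e^{-\gamma_ss-\gamma_it}\,G(\min(s,t)).$$

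We pass from $\psi$ to $\psi_c$, then to a product state, and finally to its in-band part.

**Norm.** We have $\|\psi_c\|^2=\Gamma\|P\|^2/(2\gamma_s\gamma_i)$ and $2\Gamma\|P\|^2=\int(G^2)'e^{-2\Gamma\theta}d\theta$. The probability density $(G^2)'$ has mean $\sigma/\sqrt\pi$. Jensen's inequality gives

$$\|\psi_c\|^2\ge\frac{e^{-2\beta/\sqrt\pi}}{4\gamma_s\gamma_i}. \tag{D1}$$

**Side modes.** For $d>0$, apply Taylor's formula to the $L^2$-valued function $\xi\mapsto e^{\gamma_s\xi}P(\cdot+\kappa_i\xi)$. By (9) the linear term vanishes, so at fixed $d$

$$\|\psi-\psi_c\|_{L^2(dt)}\le\tfrac12q(1-q)T^2\,e^{\gamma_s(T-d)}\,\|(\gamma_s+\kappa_i\partial)^2P\| .$$

The average of $q^2(1-q)^2$ over $d>0$ with weight $e^{-2\gamma_sd}$ is at most its uniform average $1/30$. Indeed, symmetrizing under $q\to1-q$ turns the weight into a hyperbolic cosine, which increases as $q(1-q)$ decreases.

Next,

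$$|\hat P(\omega)|^2=\frac{e^{\beta^2-\sigma^2\omega^2}}{\Gamma^2+\omega^2},\qquad\frac{(\gamma_s^2+\kappa_i^2\omega^2)^2}{\Gamma^2+\omega^2}\le\Gamma^2+\kappa_i^4\omega^2,$$

where the inequality is Cauchy–Schwarz. Hence

$$\|(\gamma_s+\kappa_i\partial)^2P\|^2\le\frac{e^{\beta^2}(\kappa_i^4+2\beta^2)}{4\sqrt\pi\,\sigma^3}.$$

Adding the symmetric estimate for $d<0$ and using (D1), we find

$$\frac{\|\psi-\psi_c\|^2}{\|\psi_c\|^2}\le e^{2\Gamma T+\beta^2+2\beta/\sqrt\pi}\;\frac{T^4\,(\gamma_s\kappa_s^4+\gamma_i\kappa_i^4+2\sigma^2\Gamma^3)}{240\sqrt\pi\,\sigma^3}. \tag{D2}$$

**Temporal correlations.** Let $u_0=e^{-\gamma_ss}G(s)$ and $v_0=e^{-\gamma_it}G(t)$, and let $r=\min(s,t)$ and $r'=\max(s,t)$. Then

$$0\le\psi_c-u_0\otimes v_0\le e^{-\Gamma r}G(r)\,[1-G(r')]\le e^{\beta^2/2}\,\Phi(r/\sigma+\beta)\,[1-\Phi(r'/\sigma)].$$

The last step follows by moving the exponential inside the integral that defines $G$. The squared norm is thus at most $2\sigma^2e^{\beta^2}E_\beta$, where

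$$E_\beta=\iint_{x<y+\beta}\Phi(x)^2\,[1-\Phi(y)]^2\,dx\,dy .$$

Marginals of log-concave functions are log-concave [20], so $\ln E_\beta$ is concave in $\beta$. We use $\Phi(x)[1-\Phi(x)]\le e^{-x^2/2}/4$, which follows by comparing the Gaussian measure of a square with that of its inscribed disc. The slope of $\ln E_\beta$ at zero is then

$$\frac1{E_0}\int\Phi^2(1-\Phi)^2\le\frac{\sqrt\pi}{16E_0}<2.21 .$$

Therefore

$$\frac{\|\psi_c-u_0\otimes v_0\|^2}{\|\psi_c\|^2}\le e^{\beta^2+2.21\beta+2\beta/\sqrt\pi}\;8E_0\,\gamma_s\gamma_i\sigma^2. \tag{D3}$$

**Spectral tails.** The spectrum of $u_0$ is that of $P$ with $\Gamma$ replaced by $\gamma_s$. Its out-of-band weight is at most $(T/\pi^2)\,e^{\beta^2-\pi^2\sigma^2/T^2}$. As in (D1), $\|u_0\|^2\ge e^{-2\beta/\sqrt\pi}/(2\gamma_s)$. The same estimates hold for $v_0$. The out-of-band fraction of $u_0\otimes v_0$ is thus at most

$$e^{\beta^2+2\beta/\sqrt\pi}\;\frac{2\Gamma T}{\pi^2}\,e^{-\pi^2\sigma^2/T^2}. \tag{D4}$$

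For $\sigma\ge T$ and $\beta\le1/2$, each exponential prefactor in (D2)–(D4) is at most $e^{4\beta}$. Also $\sqrt{8E_0}<0.634$ and $240\sqrt\pi>425$. Adding the square roots of the three bounds proves (11).
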